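# A sharp, dimension-free isotropic local law for sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the isotropic local Marchenko–Pastur law for all matrix dimensions and all spectral parameters in the upper half-plane. For sub-Gaussian data the usual loss $N^\epsilon$ is replaced by optimal logarithmic factors. In general $4+\epsilon$ moments suffice, and the samples need only be martingale differences with a common conditional covariance and concentrated quadratic forms. These results follow from one inequality, valid for every population covariance with no regularity assumption on the spectrum.

## 1. Introduction

Let $X$ be a $d\times n$ random matrix and $G(z)=(XX^*-z)^{-1}$, where $z=E+i\eta$ and $\eta>0$. Let $m$ be the Stieltjes transform of the Marchenko–Pastur law. Bloemendal, Erdős, Knowles, Yau and Yin [1, Theorem 2.4] proved that for deterministic unit vectors $v,v'$ and all $\epsilon,D>0$,

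$$|v^*(G-m)v'|\le d^{\epsilon}\Big(\sqrt{\frac{\operatorname{Im}m}{d\eta}}+\frac1{d\eta}\Big)\tag{1}$$

with probability at least $1-d^{-D}$ for large $d$. They assume independent centred entries of variance $(nd)^{-1/2}$ with all normalized moments bounded, and $\log n\asymp\log d$. The parameter $z$ lies within bounded distance of the spectral edges and satisfies $|z|\ge c$ and $\eta\ge\min(d,n)^{-1+c}$.

**The best previous results.** Knowles and Yin [2] extended (1) to general population covariances on regular spectral domains. Fan, Ma, Paquette and Wang [3] allowed dependence within columns under a cumulant condition. Ma and Misiakiewicz [4] removed that condition. Their theorem, the most general I know, treats independent columns whose quadratic forms concentrate to all polynomial orders. It needs $d\asymp n$ and a regular domain, which excludes cusps and the origin. All these results lose a factor $d^\epsilon$.

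Some refinements are known in other settings. For square matrices with independent entries, local laws at the hard edge appear in [5, 6]. For Wigner matrices, the averaged law holds under four moments [7], and optimal isotropic delocalization is known [8].

**What is new.**

1. The isotropic law holds uniformly over all $d$, all $n$ and all $z\in\mathbb C^+$ (Theorem 1).
2. For sub-Gaussian data it has a Bernstein-type tail. At confidence $1-d^{-D}$ the logarithms in both error terms are optimal.
3. The isotropic law needs only $4+\epsilon$ moments, and the averaged law only four. The columns need not be independent.
4. The anisotropic law holds for every population covariance without regularity assumptions (Theorem 2). Cusps, small gaps and spikes are included.

**Method and credit.** We start from the deterministic equivalent and replace its $n$ summands by the $n$ samples, one at a time. Adding samples successively goes back to Marchenko and Pastur [9]. Cheng and Montanari [10] used a related martingale interpolation for real $z<0$. Following characteristics and integrating the Ward identity is familiar from dynamical proofs of local laws, such as [11] and [4]. Here we run the discrete interpolation directly at the local scale, which avoids Gaussian comparison, cumulant expansion and stability analysis.

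## 2. Results

Unless a dependence is indicated, $C,c,C_0,C_1,\dots$ are absolute positive constants. We write $\|A\|$, $\|A\|_{HS}$ and $\|A\|_{\rm tr}$ for the operator, Hilbert–Schmidt and trace norms, and $\operatorname{Im}A=(A-A^*)/2i$.

### The model

Let $y_1,\dots,y_n\in\mathbb C^d$ be adapted to a filtration $(\mathcal F_k)$. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$ and $\|\xi\|_{q,k}=(\mathbb E_{k-1}|\xi|^q)^{1/q}$. We always assume

$$\mathbb E_{k-1}y_k=0,\qquad \mathbb E_{k-1}y_ky_k^*=I.$$

Put $Q_k(A)=y_k^*Ay_k-\operatorname{tr}A$. For $p\in[2,\infty]$ and $K\ge1$ we use the following hypothesis.

**H$(p,K)$.** For all $k$, all $A\in\mathbb C^{d\times d}$ and all finite $q\in[2,p]$, almost surely
$$\|Q_k(A)\|_{q,k}\le K\big(\sqrt q\,\|A\|_{HS}+q\|A\|\big).$$

By conditioning, the bound extends to $\mathcal F_{k-1}$-measurable $A$. The standard examples are these.

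- Independent entries with bounded $2p$-th moments satisfy H$(p,K)$, with $K$ depending only on $p$ and the moment bound [12, Lemma B.26].
- H$(\infty,K)$ is the Hanson–Wright inequality. It holds for independent sub-Gaussian entries that are real or have independent real and imaginary parts [13].
- If the population covariance has bounded inverse, the assumptions of [4] give H$(p,C_{p,\epsilon}n^\epsilon)$ for all $p<\infty$ and $\epsilon>0$.

Let $T\ne0$ be any deterministic matrix with $d$ columns. Set
$$x_k=Ty_k,\qquad X=(x_1,\dots,x_n),\qquad \Sigma=TT^*,\qquad G=(XX^*-z)^{-1}.$$
Any normalization is absorbed in $T$. Define
$$\lambda=1+\log\min(n,\operatorname{rank}\Sigma).$$
Failure probabilities are expressed through

$$\mathfrak p(t)=\begin{cases}\dfrac{K^2pt}{p-2}\Big(\dfrac pt\Big)^{p/2},&2<p<\infty,\ t\ge p,\\[2mm] K^2e^{-t/6},&p=\infty,\ t\ge1.\end{cases}$$

Whenever $\mathfrak p(t)$ appears, $t$ is in the indicated range.

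### The deterministic equivalent

We use the following classical fact [9, 14]. The equation
$$z=-1/\tilde m+\operatorname{tr}\Sigma(1+n\tilde m\Sigma)^{-1}$$
has a unique solution $\tilde m(z)\in\mathbb C^+$, and $\tilde m$ is the Stieltjes transform of a probability measure on $[0,\infty)$. Put

$$b=-z\tilde m,\qquad \Pi=(nb\Sigma-z)^{-1},\qquad g=\operatorname{tr}\Sigma\Pi,\qquad \ell(z)=\frac{\eta\operatorname{Im}g}{\|\Sigma\|}.$$

The equation says that $b=1/(1+g)$. The integral representation gives $\operatorname{Im}b\le0$. Hence $\|\Pi\|\le1/\eta$, $\operatorname{Im}g>0$, and in fact $\operatorname{Im}b<0$. As $\eta\to\infty$ we have $b\to1$ and $\ell\to\operatorname{tr}\Sigma/\|\Sigma\|$.

If $T$ is a multiple of $I_d$, then $\Pi=mI$, where $m$ is the Marchenko–Pastur transform, and $\ell=d\eta\operatorname{Im}m$. The setting of [1] is $T=(nd)^{-1/4}I$.

### Statements

**Theorem 1 (isotropic law).** Let $T$ be a multiple of $I_d$ and assume H$(p,K)$ with $p>2$. For all $d,n\ge1$, $z\in\mathbb C^+$ and deterministic unit vectors $v,v'$, with probability at least $1-C\mathfrak p(t)$,

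$$|v^*(G-m)v'|\le CK^6\Big(\sqrt{\frac{t\operatorname{Im}m}{d\eta}}+\frac{t+\lambda}{d\eta}\Big).\tag{2}$$

Taking $t=d^{\epsilon/2}$ and $p$ large gives (1) with no restriction on $n$ or $z$. If $p=\infty$ and $d\ge2$, then with probability at least $1-d^{-D}$,

$$|v^*(G-m)v'|\le C_{D,K}\Big(\sqrt{\frac{\operatorname{Im}m\,\log d}{d\eta}}+\frac{\log d}{d\eta}\Big).\tag{3}$$

Section 7 shows that neither logarithm can be reduced.

For general $T$, fix deterministic vectors $v$ and $w\in\mathbb C^n$, not both zero, and let
$$F=(v+Xw)^*G(v+Xw)-\|w\|^2,\qquad F^\circ=v^*\Pi v-b\|w\|^2.$$
Thus $F$ is the quadratic form at $(v,w)$ of the full linearized resolvent

$$\begin{pmatrix}-z&X\\X^*&-1\end{pmatrix}^{-1}=\begin{pmatrix}G&GX\\X^*G&z(X^*X-z)^{-1}\end{pmatrix}.\tag{4}$$

**Theorem 2 (arbitrary covariance).** Assume H$(p,K)$ with $p>2$. Let $z\in\mathbb C^+$ satisfy
$$\varepsilon:=C_0K^3\Big(\sqrt{\frac t{\ell(z)}}+\frac\lambda{\ell(z)}\Big)\le1.$$
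Then
$$\mathbb P\big(|F-F^\circ|>\varepsilon\operatorname{Im}F^\circ\big)\le C\mathfrak p(t).$$

**Theorem 3 (averaged law).** Assume only H$(2,K)$. Let $t\ge1$ and $\Lambda=C_1(K^2\lambda+t)$.

(a) For every $z\in\mathbb C^+$, with probability at least $1-4e^{-t}$,
$$|\operatorname{tr}\Sigma(G-\Pi)|\le32\Lambda\|\Sigma\|/\eta.$$
In the isotropic case this reads $|d^{-1}\operatorname{tr}G-m|\le32\Lambda/(d\eta)$.

(b) Let $\varkappa\in[1,\infty]$ be the condition number of $\Sigma$, and let $O$ be deterministic with $\|O\|\le1$. If $\ell(z)\ge8\Lambda$, then with probability at least $1-8e^{-t}$,
$$|\operatorname{tr}O(G-\Pi)|\le C\Lambda\min(\lambda,\varkappa)/\eta.$$

The next corollary puts Theorem 2 in the form used in [2, 3, 4].

**Corollary 4.** Assume H$(p,K)$ with $p>2$, and fix $\omega\in(0,1)$. Let $\Sigma=\Sigma_0/n$, where $\|\Sigma_0\|\le1/\omega$ and $\operatorname{tr}\Sigma_0\ge\omega n$. Let $\eta\le1$. Suppose that every $\zeta$ on the segment from $z$ to $E+i$ satisfies $|\zeta|,|\tilde m(\zeta)|\in[\omega,1/\omega]$ and $\|\Pi(\zeta)\|\le1/\omega$. If $\|v\|^2+\|w\|^2=1$, then with probability at least $1-C\mathfrak p(t)$,
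$$|F-F^\circ|\le C_\omega K^6\Big(\sqrt{\frac{t\operatorname{Im}\tilde m}{n\eta}}+\frac{t+\lambda}{n\eta}\Big).$$

The regular-density and fixed-point-stability assumptions of [4] are absent here.

**Corollary 5 (optimal delocalization).** Let $T=(nd)^{-1/4}I$, $d\ge2$ and $D\ge1$, and assume H$(\infty,K)$. Fix a unit vector $v$. With probability at least $1-C_{D,K}d^{-D}$,
$$|u^*v|^2\le C_{D,K}\,\frac{\log d}{d}$$
for all unit eigenvectors $u$ of $XX^*$ if $n\ge d$, and for all those with eigenvalue at least $d^{-D}$ if $n<d$.

**Scope.** Our concentration hypothesis concerns the whitened vectors $y_k$. The hypothesis in [3, 4] concerns the unwhitened vectors, and can be weaker when the covariance is ill-conditioned. We do not treat Wigner matrices or the refined estimates of [1] outside the spectrum. We do not claim that the term $\lambda$ is necessary when $t\ll\lambda$.

## 3. Two standard lemmas

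**Lemma 6.** Let $2\le p<\infty$. Let $\xi_k$ be complex martingale differences with $\|\xi_k\|_{q,k}\le\sqrt q\,a_k+qa_k'$ for $2\le q\le p$, where $a_k,a_k'\ge0$ are deterministic. With $V=\sum_k(a_k^2+a_k'^2)$,
$$\Big\|\sum_k\xi_k\Big\|_{L^p}\le C\big(\sqrt{pV}+p\max_ka_k'\big).$$

*Proof.* Assume $V>0$. Put $\mu_0=16e(\sqrt{pV}+p\max a_k')$ and $\psi(q)=\sqrt q\,a_k+qa_k'$. Let $S$ be $\mathcal F_{k-1}$-measurable with $\|S\|_{L^p}\le\mu$, where $\mu\ge\mu_0$. Taylor's formula gives
$$\mathbb E|S+\xi_k|^p\le\mu^p+\tfrac{p^2}2\,\mathbb E|\xi_k|^2(|S|+|\xi_k|)^{p-2}.$$
Write $p-2=r+\alpha$ with $r$ an integer and $0\le\alpha<1$. Then
$$(|S|+|\xi_k|)^{p-2}\le\sum_{j=0}^r\frac{p^j}{j!}|\xi_k|^j|S|^{r-j}\big(|S|^\alpha+|\xi_k|^\alpha\big).$$
For $i=j+2$ and $q\in\{i,i+\alpha\}$ we have $\psi(q)\le\min(\mu,2\psi(i))$. Therefore
$$\mathbb E|\xi_k|^q|S|^{p-q}\le\psi(q)^q\mu^{p-q}\le\mu^p(2\psi(i)/\mu)^i.$$
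Put $x=8epa_k/\mu_0$ and $x'=8epa_k'/\mu_0\le\frac12$. Since $1/(i-2)!\le(2e/i)^i$,
$$\mathbb E|S+\xi_k|^p\le\mu^p\Big(1+\sum_{i\ge2}(x/\sqrt i)^i+\sum_{i\ge2}x'^{\,i}\Big)\le\mu^pe^{x^2+2x'^2}.$$
Here the first sum is at most $e^{x^2}-1$. Indeed, for $x\le1$ it is at most $x^2$, and for $x\ge1$ its $i$-th term is at most $2^{-i}e^{x^2}$.

Thus $\|S+\xi_k\|_{L^p}\le\mu\exp(Cp(a_k^2+a_k'^2)/\mu_0^2)$. Iterate, starting from $\mu=\mu_0$. ∎

**Lemma 7.** Let $\Phi,\Phi^\circ$ be holomorphic on $\mathbb C^+$ with nonnegative imaginary parts. Let $z_1=E+i\eta_1$ with $\eta_1\ge\eta$. If $|\Phi(z_1)-\Phi^\circ(z_1)|\le\operatorname{Im}\Phi^\circ(z_1)$, then
$$|\Phi(z)-\Phi^\circ(z)|\le4\eta_1\operatorname{Im}\Phi^\circ(z_1)/\eta.$$

*Proof.* The Schwarz–Pick lemma gives $|\Phi'(\zeta)|\le\operatorname{Im}\Phi(\zeta)/\operatorname{Im}\zeta$. So $y\operatorname{Im}\Phi(E+iy)$ is nondecreasing in $y$, and $|\Phi'(E+iy)|\le\eta_1\operatorname{Im}\Phi(z_1)/y^2$ for $y\le\eta_1$. Integrating gives $|\Phi(z)-\Phi(z_1)|\le\eta_1\operatorname{Im}\Phi(z_1)/\eta$. The same holds for $\Phi^\circ$. Now use $\operatorname{Im}\Phi(z_1)\le2\operatorname{Im}\Phi^\circ(z_1)$ and the triangle inequality. ∎

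## 4. The interpolation

Theorems 2 and 3 are invariant under $(T,z,v)\mapsto(aT,a^2z,av)$ for $a>0$. In Sections 4–6 we therefore take $\|\Sigma\|=1$. We take $C_1\ge4$ and, unless stated otherwise, fix $z$ with
$$\ell\ge8\Lambda\ge32.$$

**Parameters.** Define
$$\gamma=\operatorname{Im}g,\qquad\beta=-\operatorname{Im}b=|b|^2\gamma,\qquad s=\beta/|b|=|b|\gamma\in(0,1].$$
For $0\le k\le n$ put
$$\eta_k=\eta+(n-k)\beta,\qquad L_k=\eta_k/\beta,\qquad\ell_k=\eta_k\gamma,\qquad L=L_n.$$
Then

$$L_k=L+n-k,\qquad\ell_k=s^2L_k\ge\ell_n=\ell,\qquad\frac{|b|}{\eta_k}=\frac1{sL_k}\le\frac1\ell.\tag{5}$$

In particular $L\ge\ell\ge32$.

**Resolvents.** Let $S_k=\sum_{j\le k}x_jx_j^*$ and
$$G_k=\big(S_k+(n-k)b\Sigma-z\big)^{-1},\qquad W_k=\big(S_{k-1}+(n-k)b\Sigma-z\big)^{-1}.$$
Then $G_0=\Pi$ and $G_n=G$, and $W_k$ is $\mathcal F_{k-1}$-measurable.

Let $H_k=\eta+(n-k)\beta\Sigma$. Since $\Sigma\le I$, we have $H_k\ge\eta_k\Sigma$. For $R\in\{G_k,W_k\}$ the Ward identity reads

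$$\operatorname{Im}R=R^*H_kR=RH_kR^*.\tag{6}$$

Hence, for every vector $u$,

$$\max\big(\|T^*Ru\|^2,\|T^*R^*u\|^2\big)\le\operatorname{Im}(u^*Ru)/\eta_k.\tag{7}$$

Taking $u$ in the range of $T$ shows that $\|T^*RT\|\le1/\eta_k$.

When $k$ is fixed we write
$$y=y_k,\quad Q=Q_k,\quad W=W_k,\quad B=T^*WT,\quad P=\operatorname{Im}B\ge0.$$
By (5) and (7),

$$\|B\|\le1/\eta_k,\qquad\|B\|_{HS}^2\le\operatorname{tr}P/\eta_k,\qquad\|(1+bB)^{-1}\|\le2.\tag{8}$$

The Woodbury formula gives

$$G_{k-1}=W-bWT(1+bB)^{-1}T^*W,\qquad G_k=W-\frac{WTyy^*T^*W}{1+y^*By}.\tag{9}$$

The denominator is nonzero, because $\operatorname{Im}y^*By=0$ forces $By=0$ by (7).

**Sums.** For $a>0$,

$$\sum_{k=1}^nL_k^{-1-a}\le(1+1/a)L^{-a},\qquad\sum_{k=1}^nL_k^{-1}\le1+\log(L_1/L)\le\lambda.\tag{10}$$

For the last inequality, note that $L_1/L\le n$. Also $L_1/L=\ell_1/\ell\le\ell_0\le\operatorname{rank}\Sigma$, because $\|T^*G_0T\|\le1/\eta_0$.

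## 5. Traces: proof of Theorem 3

Let $\delta_k=\operatorname{tr}\Sigma G_k-g$, so that $\delta_0=0$. Define the stopping time
$$\tau=\min\{k:\eta_k|\delta_k|>\Lambda\},\qquad\min\emptyset=\infty.$$
The event $\{k\le\tau\}$ belongs to $\mathcal F_{k-1}$.

### A priori bounds

Let $1\le k\le\tau\wedge n$, and put $\delta_k'=\operatorname{tr}B-g$. By (8) and (9),
$$|\delta_k'-\delta_{k-1}|=|b\operatorname{tr}(1+bB)^{-1}B^2|\le2|b|\operatorname{tr}P/\eta_k\le\operatorname{tr}P/16.$$
Also $|\delta_{k-1}|\le\Lambda/\eta_k\le\gamma/8$. Since $\operatorname{tr}P=\gamma+\operatorname{Im}\delta_k'$, it follows that $\operatorname{tr}P\le2\gamma$. Writing $\chi_k=2\Lambda/\ell_k\le\frac14$, we obtain

$$|\delta_k'-\delta_{k-1}|\le\frac4{\eta_k},\qquad|\delta_k'|\le\chi_k\gamma,\qquad|b\delta_k'|\le\frac{2\Lambda}{sL_k}\le\chi_k,\qquad|b|\|B\|_{HS}\le\sqrt{\frac2{L_k}}.\tag{11}$$

Put $\hat b=1/(1+\operatorname{tr}B)=b/(1+b\delta_k')$. Then
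$$|\hat b|\le|b|/(1-\chi_k),\qquad b-\hat b=b\hat b\,\delta_k'.$$

### One step

**Lemma 8.** Let either $O=\Sigma$ and $\theta_k=\eta_k$, or $\|O\|\le1$ and $\theta_k=\max(\eta,\eta_k/\varkappa)$. On $\{k\le\tau\}$,
$$\operatorname{tr}O(G_k-G_{k-1})=c_k\delta_{k-1}+r_k+\xi_k,$$
where $c_k$ and $r_k$ are $\mathcal F_{k-1}$-measurable, $\mathbb E_{k-1}\xi_k=0$, and
$$|c_k|\le(1+3\chi_k)\frac\beta{\theta_k},\qquad|r_k|\le\frac{CK^2}{\theta_kL_k},\qquad|\xi_k|\le\frac8{\theta_k},\qquad\mathbb E_{k-1}|\xi_k|^2\le\frac{CK^2}{\theta_k^2L_k}.$$

*Proof.* Write $\theta=\theta_k$ and $A=T^*WOWT$. For all vectors $u,u'$,
$$|u^*Au'|\le\theta^{-1}\|P^{1/2}u\|\,\|P^{1/2}u'\|.$$
In the first case this follows from (7). In the second it follows from (6) and $H_k\ge\theta I$. So $A=\theta^{-1}P^{1/2}VP^{1/2}$ for some contraction $V$. Consequently

$$\|A\|_{\rm tr}\le\frac{(1+\chi_k)\gamma}\theta,\qquad|b|\|A\|_{HS}\le\frac1\theta\sqrt{\frac2{L_k}},\qquad|y^*Ay|\le\frac{y^*Py}\theta\le\frac{|1+y^*By|}\theta.\tag{12}$$

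Define
$$J=\frac{y^*Ay}{1+y^*By}-\hat b\operatorname{tr}A.$$
By (12), $|\hat b\operatorname{tr}A|\le3/\theta$, and so $|J|\le4/\theta$ for every value of $y$. By (9),

$$\operatorname{tr}O(G_k-G_{k-1})=b\hat b\,\delta_k'\operatorname{tr}A-b^2\operatorname{tr}B(1+bB)^{-1}A-J.\tag{13}$$

Let $\zeta=\hat bQ(B)$ and $A'=A-\hat b(\operatorname{tr}A)B$. Since $1+y^*By=(1+\zeta)/\hat b$, we have the exact identity

$$J=\hat bQ(A')-\zeta J.\tag{14}$$

Hypothesis H$(2,K)$, together with (11) and (12), gives
$$\|\zeta\|_{2,k}\le\frac{CK}{\sqrt{L_k}},\qquad\|\hat bQ(A')\|_{2,k}\le\frac{CK}{\theta\sqrt{L_k}}.$$
Using $|J|\le4/\theta$ on the right of (14), we get $\|J\|_{2,k}\le CK/(\theta\sqrt{L_k})$. Now take the conditional expectation of (14). Since $\mathbb E_{k-1}Q(A')=0$,
$$|\mathbb E_{k-1}J|\le\|\zeta\|_{2,k}\|J\|_{2,k}\le\frac{CK^2}{\theta L_k}.$$

Set $c_k=b\hat b\operatorname{tr}A$ and $\xi_k=\mathbb E_{k-1}J-J$. Then
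$$|c_k|\le\frac{1+\chi_k}{1-\chi_k}\,\frac\beta\theta\le(1+3\chi_k)\frac\beta\theta.$$
By (13) the remainder is
$$r_k=c_k(\delta_k'-\delta_{k-1})-b^2\operatorname{tr}B(1+bB)^{-1}A-\mathbb E_{k-1}J.$$
By (8), (11) and (12), its first two terms are at most $C\beta/(\theta\eta_k)=C/(\theta L_k)$ in modulus. ∎

### Summing the steps

**Proposition 9.** If $C_1$ is large enough, then $\mathbb P(\tau\le n)\le4e^{-t}$.

*Proof.* Apply Lemma 8 with $O=\Sigma$. For $k\le\tau\wedge n$, the quantity $u_k=\eta_k\delta_k$ satisfies
$$u_k=\alpha_ku_{k-1}+\eta_kr_k+\eta_k\xi_k,\qquad\alpha_k=\frac{1+c_k}{1+1/L_k}.$$
Since $|c_k|\le(1+3\chi_k)/L_k<1$, we have

$$0<|\alpha_k|\le1+\frac{3\chi_k}{L_k},\qquad\sum_{k=1}^n\frac{3\chi_k}{L_k}=\frac{6\Lambda}{s^2}\sum_{k=1}^nL_k^{-2}\le\frac{12\Lambda}\ell\le\frac32.\tag{15}$$

This estimate takes the place of the usual stability analysis.

The phases $\varphi_k=\prod_{i\le k}\bar\alpha_i/|\alpha_i|$ are predictable, so $N_k=\sum_{i\le k\wedge\tau}\varphi_i\eta_i\xi_i$ is a martingale. For $j\le\tau\wedge n$, solving the recursion gives
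$$\varphi_ju_j=\sum_{k=1}^j\Gamma_k\big(\varphi_k\eta_kr_k+N_k-N_{k-1}\big),\qquad\Gamma_k=\prod_{i=k+1}^j|\alpha_i|.$$
By (15), $0\le\Gamma_k\le e^{3/2}$ and $\Gamma_{k-1}-\Gamma_k\le3e^{3/2}\chi_k/L_k$. The sequence $(\Gamma_k)$ is thus bounded and has bounded total decrease, so its total variation is at most $C$. Summation by parts and (10) give

$$|u_j|\le C\big(K^2\lambda+\max_k|N_k|\big).\tag{16}$$

Freedman's inequality [15] states that a real martingale started at $0$, with increments bounded by $a$ and predictable quadratic variation at most $V$, ever exceeds $x$ in modulus with probability at most $2\exp(-x^2/(2V+2ax))$. Apply it to the real and imaginary parts of $N$, with $a=8$ and $V=CK^2\lambda$. With probability at least $1-4e^{-t}$ we get $\max_k|N_k|\le C(K^2\lambda+t)$.

None of these constants depends on $C_1$. For $C_1$ large, (16) therefore gives $|u_{\tau\wedge n}|\le\Lambda$ on this event, which means $\tau=\infty$. ∎

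*Proof of Theorem 3(a).* If $\ell\ge8\Lambda$, Proposition 9 gives $|\delta_n|\le\Lambda/\eta$ with the required probability.

Suppose instead that $\ell(z)<8\Lambda$. If $\operatorname{tr}\Sigma\le8\Lambda$, the trivial bound $2\operatorname{tr}\Sigma/\eta$ suffices. Otherwise, by continuity there is $\eta_1>\eta$ with $\ell(E+i\eta_1)=8\Lambda$. Apply Proposition 9 at that point, and then Lemma 7 to $\operatorname{tr}\Sigma G$ and $g$. This gives the bound $32\Lambda/\eta$. ∎

*Proof of Theorem 3(b).* On $\{\tau=\infty\}$, sum the second case of Lemma 8 over $k$. By (10),
$$\sum_k|c_k\delta_{k-1}+r_k|\le C\Lambda\sum_k\frac1{\theta_kL_k}\le\frac{C\Lambda\min(\lambda,\varkappa)}\eta.$$
The martingale with increments $\eta\xi_k\mathbf 1_{k\le\tau}$ obeys the same increment and variance bounds as $N$. So it is at most $C\Lambda$ in modulus with probability at least $1-4e^{-t}$. ∎

## 6. Quadratic forms: proof of Theorem 2

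It suffices to treat finite $p$. For $p=\infty$ and $t\ge4e$, apply the finite case with $p=t/e$ and use $te^{-t/(2e)}\le Ce^{-t/6}$. For $t<4e$ the claim is trivial once $C$ is large.

For $C_0$ large, the assumption $\varepsilon\le1$ implies
$$\ell\ge8\Lambda,\qquad L\ge\ell\ge144K^2t\ge p.$$
So the estimates of Sections 4 and 5 apply.

**Step 1: the process.** Define
$$v_k=v+\sum_{j\le k}w_jx_j,\qquad F_k=v_k^*G_kv_k-\sum_{j\le k}|w_j|^2-b\sum_{j>k}|w_j|^2.$$
Then $F_0=F^\circ$ and $F_n=F$. Let
$$\rho=\operatorname{Im}F^\circ=\operatorname{Im}v^*\Pi v+\beta\|w\|^2>0,$$
$$\tau'=\min\{k:|F_k-F_0|>\rho\},\qquad\nu=\tau\wedge\tau'\wedge n.$$
In Steps 1–3 we work on the event $\{k\le\nu\}\in\mathcal F_{k-1}$.

Put $f=T^*Wv_{k-1}$, $h=T^*W^*v_{k-1}$ and $I_k=\operatorname{Im}v_{k-1}^*Wv_{k-1}$. We have
$$\operatorname{Im}v_{k-1}^*G_{k-1}v_{k-1}\le\operatorname{Im}F_{k-1}\le2\rho.$$
So (7) and (9) give $I_k\le2\rho+2|b|\|f\|\|h\|\le2\rho+I_k/16$. Hence

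$$\max(\|f\|^2,\|h\|^2)\le4\rho/\eta_k.\tag{17}$$

**Step 2: the increment.** Substitute $v_k=v_{k-1}+w_kTy$ into the second formula of (9) and use a common denominator. This gives
$$v_k^*G_kv_k-|w_k|^2=v_{k-1}^*Wv_{k-1}-\frac{(h^*y-\bar w_k)(y^*f-w_k)}{1+y^*By}.$$
The first formula of (9) gives
$$v_{k-1}^*G_{k-1}v_{k-1}=v_{k-1}^*Wv_{k-1}-b\,h^*(1+bB)^{-1}f.$$
Define
$$U_k=(h^*y)(y^*f)-w_kh^*y-\bar w_ky^*f,\qquad\Delta_k=b\delta_k'+bQ(B).$$
Then $\mathbb E_{k-1}U_k=h^*f$ and $1+y^*By=(1+\Delta_k)/b$. Subtracting the two formulas,

$$F_k-F_{k-1}=-b(U_k-\mathbb E_{k-1}U_k)-b^2h^*B(1+bB)^{-1}f+\frac{b\Delta_k}{1+\Delta_k}\big(|w_k|^2+U_k\big).\tag{18}$$

**Step 3: moments.** Let $\hat w_k=|w_k|\sqrt{\beta/\rho}$, so that $\sum_k\hat w_k^2\le1$. Put
$$a_k=\frac{\hat w_k}{s\sqrt{L_k}},\qquad a_k'=\frac1{sL_k}\le\frac1\ell.$$
By (5), (10) and Cauchy–Schwarz,

$$\sum_k(a_k^2+a_k'^2)\le\frac3\ell,\qquad\sum_k(a_k+a_k')a_k'\le\frac4\ell,\qquad\sum_k\frac{a_k+a_k'}{\sqrt{L_k}}\le\frac5{\sqrt\ell}.\tag{19}$$

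Let $2\le q\le p$. Hypothesis H$(p,K)$ applied to $ff^*$ gives $\|y^*f\|_{2q,k}^2\le3Kq\|f\|^2$, and likewise for $h$. With Hölder's inequality and (17), this yields

$$\|bU_k\|_{q,k}\le CK\rho\,(\sqrt q\,a_k+qa_k').\tag{20}$$

By (8), (11) and $q\le\ell\le s^2L_k$,

$$\|bQ(B)\|_{q,k}\le K\Big(\sqrt{\frac{2q}{L_k}}+\frac q{sL_k}\Big)\le3K\sqrt{\frac q{L_k}},\qquad|b\delta_k'|\le2\Lambda a_k'\le\frac14.\tag{21}$$

**Step 4: small denominators.** Let $\mathcal B$ be the event that $|bQ_k(T^*W_kT)|>\frac14$ for some $k\le\nu$. By Markov's inequality, (21) and (10),

$$\mathbb P(\mathcal B)\le\sum_k\Big(\frac{144K^2p}{L_k}\Big)^{p/2}\le\frac{pL}{p-2}\Big(\frac{144K^2p}L\Big)^{p/2}\le144\,\mathfrak p(t).\tag{22}$$

The last step uses $L\ge144K^2t$ and $p>2$. Outside $\mathcal B$ we have $|\Delta_k|\le\frac12$ for all $k\le\nu$.

**Step 5: summation.** Let $Y_k=\min(|\Delta_k|,1)\,|bU_k|$. Then $Y_k$ also satisfies the bound (20). By Cauchy–Schwarz and (19)–(21),
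$$\sum_{k\le\nu}\mathbb E_{k-1}Y_k\le CK\rho\sum_k\Big(\Lambda a_k'+\frac K{\sqrt{L_k}}\Big)(a_k+a_k')\le C\rho\Big(\frac{K\Lambda}\ell+\frac{K^2}{\sqrt\ell}\Big).$$

By (8) and (17), the second term of (18) has modulus at most $8\rho a_k'^2$. Its sum is at most $C\rho/\ell$.

Since $|b||w_k|^2=\rho\hat w_k^2/s$, the bounds (21) give
$$\sum_{k\le\nu}|b||w_k|^2|b\delta_k'|\le2\Lambda\rho/\ell.$$
By Minkowski's inequality they also give $\|Z\|_{L^p}\le3K\rho\sqrt{p/\ell}$, where
$$Z=\sum_{k\le\nu}|b||w_k|^2\,|bQ_k(T^*W_kT)|.$$

Now sum (18) over $k\le\nu$. Outside $\mathcal B$ we obtain

$$|F_\nu-F_0|\le C\rho\Big(\frac{K\Lambda}\ell+\frac{K^2}{\sqrt\ell}\Big)+\Xi,\tag{23}$$

where
$$\Xi=\Big|\sum_{k\le\nu}b(U_k-\mathbb E_{k-1}U_k)\Big|+2\Big|\sum_{k\le\nu}(Y_k-\mathbb E_{k-1}Y_k)\Big|+2Z.$$
Lemma 6 applies to both stopped martingales. With (19), (20) and $p\le\ell$, it gives
$$\|\Xi\|_{L^p}\le CK\rho\big(\sqrt{p/\ell}+p/\ell\big)\le C_2K\rho\sqrt{p/\ell}.$$
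Hence $\Xi\le C_2K\rho\sqrt{t/\ell}$ outside an event of probability at most $(p/t)^{p/2}$.

**Step 6: conclusion.** Discard that event, the event $\mathcal B$, and $\{\tau\le n\}$. By (22), Proposition 9 and $e^{-t}\le(p/t)^{p/2}$, their total probability is at most $C\mathfrak p(t)$.

Recall that $\Lambda=C_1(K^2\lambda+t)$ and $t\le\ell$. On the remaining event, (23) therefore gives
$$|F_\nu-F_0|\le\varepsilon\rho\le\rho$$
provided $C_0$ is large enough. So $\nu\ne\tau'$. Since $\tau=\infty$, we conclude that $\nu=n$ and $|F-F^\circ|\le\varepsilon\rho$. ∎

## 7. Consequences and sharpness

Put $\ell_*=4C_0^2K^6(t+\lambda)$. The condition $\ell\ge\ell_*$ implies $\varepsilon\le1$. The functions $F$ and $F^\circ$ are holomorphic with nonnegative imaginary parts, so Lemma 7 applies to them.

*Proof of Theorem 1.* By polarization we may take $v'=v$. Take $w=0$, so that $\operatorname{Im}F^\circ=\operatorname{Im}m=\ell/(d\eta)$. There are three cases.

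- If $\ell(z)\ge\ell_*$, Theorem 2 gives (2) directly.
- If $d\le\ell_*$, the trivial bound $2/\eta\le2\ell_*/(d\eta)$ suffices.
- Otherwise there is $\eta_1>\eta$ with $\ell(E+i\eta_1)=\ell_*$. Theorem 2 at that point and Lemma 7 give $|F-F^\circ|\le4\ell_*/(d\eta)$ at $z$. ∎

*Proof of Corollary 4.* Here constants may depend on $\omega$. The following estimates hold at each point of the segment, with $\eta$ denoting its imaginary part.

We have $|b|\asymp1$, hence $\beta\asymp\gamma$, and $\|\Pi^{\pm1}\|\le C$. The identity $\operatorname{Im}\Pi=\Pi(\eta+\beta\Sigma_0)\Pi^*$ gives $\gamma\ge c\eta$ and $\rho\le C(\eta+\beta)\le C\beta$. Also $\ell\ge cn\eta\beta$. By Cauchy–Schwarz, $\operatorname{Im}\tilde m\ge\eta|\tilde m|^2$, so $\beta=\operatorname{Im}(z\tilde m)\le C\operatorname{Im}\tilde m$. Therefore
$$\frac\rho\ell\le\frac C{n\eta},\qquad\frac\rho{\sqrt\ell}\le C\sqrt{\frac{\operatorname{Im}\tilde m}{n\eta}},\qquad\ell(E+i)\ge cn.$$

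If $\ell(z)\ge\ell_*$, apply Theorem 2. If $\ell(z)<\ell_*\le\ell(E+i)$, apply it at a point of the segment where $\ell=\ell_*$, and use Lemma 7. In the remaining case $n\le C\ell_*$. The singular value decomposition shows that the matrix (4) has norm at most $C/\eta$, so $|F-F^\circ|\le C/\eta\le C\ell_*/(n\eta)$. ∎

*Proof of Corollary 5.* Let $\phi=n/d$ and $E_\pm=\sqrt\phi+1/\sqrt\phi\pm2$. The Marchenko–Pastur law has an atom of mass $(1-\phi)_+$ at $0$. On $[E_-,E_+]$ it has density
$$\frac{\sqrt\phi}{2\pi x}\sqrt{(x-E_-)(E_+-x)}\le\frac C{\sqrt{x-E_-}}.$$
To check the inequality, use $x\ge x-E_-$ when $\phi\le4$, and $x\ge\sqrt\phi/4$ when $\phi\ge4$. So the continuous part contributes at most $C\sqrt\eta$ to $\eta\operatorname{Im}m$. The atom, if present, contributes at most $\eta^2/E^2$.

Take $\eta=d^{-D-2}$. Call $E$ admissible if $|E-\sqrt\phi|\le d^{D+1}$ and, when $n<d$, also $E\ge d^{-D}$. For admissible $E$ we have $\eta\operatorname{Im}m\le C/d$. Apply (3), with $3D+3$ in place of $D$, on an $\eta$-net of the admissible energies, which has $O(d^{2D+3})$ points. With the required probability, at every net point,
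$$\eta\operatorname{Im}v^*Gv\le C_{D,K}\frac{\log d}d.$$
An eigenvector $u$ whose eigenvalue is within $\eta$ of $E$ satisfies $|u^*v|^2\le2\eta\operatorname{Im}v^*Gv$. This handles all admissible eigenvalues.

If the eigenvalue is farther than $d^{D+1}$ from $\sqrt\phi$, then
$$|u^*v|^2\le d^{-2D-2}\|(XX^*-\sqrt\phi)v\|^2.$$
By orthogonality of martingale differences,
$$\mathbb E\|(XX^*-\sqrt\phi)v\|^2=\frac1{nd}\sum_{k=1}^n\sum_{i=1}^d\mathbb E|Q_k(ve_i^*)|^2\le CK^2.$$
Markov's inequality gives $|u^*v|^2\le1/d$ for all such $u$, with the required probability. ∎

**Sharpness.** Let the $y_k$ be independent standard complex Gaussian vectors, $T=(nd)^{-1/4}I$ and $d\ge3$.

*The first term of (2) and (3).* Let $v,v'$ be orthonormal. By unitary invariance, the component of $Gv$ orthogonal to $v$ has a uniform direction, independent of its length. Thus
$$|v'^*Gv|^2=\big(\eta^{-1}\operatorname{Im}v^*Gv-|v^*Gv|^2\big)\,\zeta,$$
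where $\zeta$ is a Beta$(1,d-2)$ variable independent of the first factor. For $t\le d/2$,
$$\mathbb P(\zeta>t/d)=(1-t/d)^{d-2}\ge e^{-2t}.$$
Consider the local regime $d\eta\operatorname{Im}m\ge C\lambda$ and $16\eta|m|^2\le\operatorname{Im}m$. By Theorem 2, with probability at least $\frac12$ we have $|v^*Gv-m|\le\frac12\operatorname{Im}m$. The first factor is then at least $\operatorname{Im}m/(4\eta)$. Hence
$$\mathbb P\Big(|v'^*Gv|\ge\frac12\sqrt{\frac{t\operatorname{Im}m}{d\eta}}\Big)\ge\frac12e^{-2t}.$$
So the first term is optimal, including its dependence on $t$.

*The second term of (3).* Let $n\ge d$. Suppose $\log d/(d\eta)$ could be replaced by $o(\log d)/(d\eta)$ for every $D$. The proof of Corollary 5 would then give $\max_u|u^*v|^2=o(\log d/d)$. But the $d$ numbers $|u^*v|^2$ are uniformly distributed on the simplex, so their maximum is $(1+o(1))\log d/d$ in probability. Thus the second term of (3) and the bound in Corollary 5 are both of optimal order.
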